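\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\ext}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title{A Short Disproof of the Mizohata-Takeuchi Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cairo's theorem that the Mizohata-Takeuchi conjecture fails by a factor of $\log R$ on every non-flat $C^2$ hypersurface in $\R^d$. The weight is a truncated Riesz product. On any line, all but $\binom d2$ of its factors have lacunary frequencies, so its line integrals can be estimated term by term.
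\end{abstract}

\maketitle

\section{Introduction}

Fix $d\geq2$ and a compact $C^2$ hypersurface $\Sigma\subset\R^d$, possibly with boundary, and write $\sigma$ for its surface measure. We study weighted bounds for the \emph{extension operator}
\[
\ext f(x)=\int_\Sigma e^{-2\pi i x\cdot\xi}f(\xi)\dd\sigma(\xi)
\]
in terms of the X-ray norm $\|Xw\|_\infty=\sup_\ell\int_\ell w$, where $\ell$ runs over all lines in $\R^d$.

\begin{conjecture}[Mizohata-Takeuchi]\label{conj}
All $f\in L^2(\sigma)$ and all weights $w\geq0$ satisfy
\[
\int_{\R^d}|\ext f|^2w\dd x\lesssim\|f\|_{L^2(\sigma)}^2\|Xw\|_\infty .
\]
\end{conjecture}

Our purpose is to give a simple proof of the following theorem of Cairo \cite[Theorem 1.2]{Cai25}. Here $B_R$ is the ball of radius $R$ about the origin, and implied constants depend only on $\Sigma$.

\begin{theorem}[Counterexample]\label{thm}
Suppose that some connected component of $\Sigma$ is not contained in a hyperplane. Then for every $R\geq1$ there are a nonzero $f\in L^2(\sigma)$ and a nonzero continuous weight $w\geq0$, supported in $B_R$, such that
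\[
\int_{B_R}|\ext f|^2w\dd x\gtrsim\log R\;\|f\|_{L^2(\sigma)}^2\|Xw\|_\infty .
\]
\end{theorem}

As in \cite{Cai25}, both $f$ and $w$ depend on $R$. The hypothesis cannot be weakened, since Conjecture \ref{conj} holds for a finite union of flat pieces by Plancherel's theorem.

\subsection{Stein's conjecture and multilinear restriction}

Conjecture \ref{conj} goes back to work of Takeuchi \cite{Tak80} and Mizohata \cite{Miz85} on the well-posedness of Schr\"odinger-type equations. It would follow from a finer inequality, named after Stein \cite{Ste79}, which charges each $\xi\in\Sigma$ only for the lines normal to $\Sigma$ at $\xi$. It would in turn imply the endpoint multilinear restriction estimate \cite{CHV23}. Theorem \ref{thm} thus refutes Stein's inequality and closes this route to the endpoint. See \cite[\S1]{Cai25} for a fuller account.

\subsection{Earlier work on the conjecture}

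Barcel\'o, Ruiz and Vega \cite{BRV97} proved the conjecture for the sphere and radial weights. For strictly convex hypersurfaces, Carbery, Iliopoulou and Wang \cite{CIW24} proved it on $B_R$ with a loss of $R^{\frac{d-1}{d+1}+\eps}$. Theorem \ref{thm} followed in 2025. Cairo and Zhang \cite{CZ25}, and then Gottlieb Fenves \cite{GF26}, obtained power losses for suitable small perturbations of a given hypersurface.

In 2026, Bennett, Kova\v c, Nakamura and Oliveira \cite{BKNO26} found combinatorial counterexamples for the paraboloid, by transference from the torus. Their strongest examples have a polylogarithmic loss and use nonnegative lacunary trigonometric polynomials as weights. Most recently, Cairo, Gottlieb Fenves, Kova\v c, Oliveira, Zakharov and Zhang \cite{CGKOZZ26} used towers of number fields to amplify Cairo's example to a power loss on every non-flat $C^{2,\beta}$ hypersurface. None of these later results covers an arbitrary non-flat $C^2$ hypersurface.

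\subsection{What is borrowed and what is simplified}

The design of the example is Cairo's. She takes $f$ supported on about $\log R$ caps, centered at lacunary points near a moment curve. She builds $w$ from subset sums of the centers, and allows a bounded number of exceptional centers in each direction. The use of lacunary trigonometric weights is not new either, in view of \cite{BKNO26}. The simplification lies in three steps.

\begin{enumerate}
\item Cairo uses the sums of $\lfloor N/2\rfloor$ out of $N$ centers. We use all subset sums, so that the weight factors as a Riesz product \cite{Rie18}. An exceptional center can then be discarded at the cost of a factor $2$, and what remains is integrated directly along the line. This replaces the mixed-norm X-ray estimate of \cite[\S2]{Cai25} and the count of balls meeting a hyperplane.

\item The incidence lemma of \cite[\S4]{Cai25} is proved by induction on the dimension, using projective maps and families of boxes. We need only the fact that two monomials of different degrees are comparable at no more than one point of a sufficiently lacunary sequence. This device is standard in the study of oscillatory integrals; see \cite{LX16} and \cite[\S2]{Guo17}. It gives $\binom d2$ exceptions where Cairo has $d-1$, which affects only the constant.

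\item The lower bound needs one Fourier coefficient of the product for each pair of caps. There are no tails to estimate, because our cutoff has nonnegative Fourier transform, as in \cite{CZ25,CGKOZZ26}.
\end{enumerate}

No result from any of these papers is used in the proof.

\subsection{Outline of this paper}

Section \ref{sec-xray} bounds the line integrals of a Riesz product. Section \ref{sec-proof} deduces Theorem \ref{thm} from a lemma on the choice of frequencies, and Section \ref{sec-lemma} proves that lemma.

\section{An X-ray estimate for Riesz products}\label{sec-xray}

Given $\xi_1,\dots,\xi_N\in\R^d$ and $\eps\in\{-1,0,1\}^N$, write $\omega_\eps=\sum_j\eps_j\xi_j$ and $|\eps|=\sum_j|\eps_j|$. The associated \emph{Riesz product} is the nonnegative function
\begin{equation}\label{eq-riesz}
P(x)=\prod_{j=1}^N\bigl(1+\cos(2\pi x\cdot\xi_j)\bigr)=\sum_{\eps\in\{-1,0,1\}^N}2^{-|\eps|}e^{2\pi i x\cdot\omega_\eps}.
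\end{equation}
Its coefficients are positive and add up to $P(0)=2^N$.

\begin{proposition}\label{prop}
Let $\nu$ be a unit vector, let $R>0$, and let $S\subset\{1,\dots,N\}$. Suppose that
\begin{equation}\label{eq-gap}
|\nu\cdot\omega_\eps|\geq 2^N/R\quad\text{for every nonzero $\eps\in\{-1,0,1\}^N$ that vanishes on $S$.}
\end{equation}
Then $\int_{\ell\cap B_R}P\leq 3\cdot2^{|S|}R$ for every line $\ell$ parallel to $\nu$.
\end{proposition}

\begin{proof}
Write $\ell=y+\R\nu$ with $y\perp\nu$. Bound each factor of $P$ with $j\in S$ by $2$, and expand the product of the others. This gives
\[
\int_{\ell\cap B_R}P\leq2^{|S|}\sum_{\eps|_S=0}2^{-|\eps|}\left|\int_{-R}^Re^{2\pi i s\,\nu\cdot\omega_\eps}\dd s\right|.
\]
The term $\eps=0$ equals $2R$. Each of the other integrals has modulus at most $|\nu\cdot\omega_\eps|^{-1}\leq2^{-N}R$, so the other terms total at most $R$.
\end{proof}

\section{The proof of Theorem \ref{thm}}\label{sec-proof}

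We fix coordinates and a cutoff in \S\ref{sub-prelim} and describe the idea in \S\ref{sub-idea}. The lemma on frequencies is stated in \S\ref{sub-lemma}, and the proof is carried out in \S\ref{sub-proof}.

\subsection{Preliminaries}\label{sub-prelim}

The second fundamental form of $\Sigma$ is nonzero at some interior point. Otherwise the normal direction would be constant on each component, and each component would lie in a hyperplane. Translating $\Sigma$ does not change $|\ext f|$, and the theorem is invariant under orthogonal maps. We may therefore assume that near the origin $\Sigma$ is the graph of a $C^2$ function, with the second coordinate as the dependent variable:
\begin{equation}\label{eq-graph}
z_2=\Phi(z_1,z_3,\dots,z_d),\qquad\Phi(0)=0,\quad\nabla\Phi(0)=0,\quad\partial_1^2\Phi(0)\neq0.
\end{equation}

Let $\phi=1_{B_{1/12}}*1_{B_{1/12}}$. This function is continuous, and its Fourier transform is
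\[
\hat\phi(\zeta)=\int_{\R^d}e^{-2\pi ix\cdot\zeta}\phi(x)\dd x=\Bigl(\int_{B_{1/12}}\cos(2\pi x\cdot\zeta)\dd x\Bigr)^2 .
\]
The cosine is at least $\frac12$ when $|\zeta|\leq2$. Hence
\begin{equation}\label{eq-phi}
0\leq\phi\leq1_{B_1},\qquad\hat\phi\geq0,\qquad\hat\phi(\zeta)\gtrsim1\ \text{ for }|\zeta|\leq2 .
\end{equation}

\subsection{The idea of the construction}\label{sub-idea}

This paragraph is motivation only. Pretend that the $N$ phases $x\cdot\xi_j$ are independent and uniform modulo $1$ along every line. Then $P$ has mean $1$ on every line, just like the constant weight. But $P$ biases each phase toward $0$, so $|\sum_je^{2\pi ix\cdot\xi_j}|^2$ has mean about $N^2$ against $P$, and only $N$ against the constant weight. This is a gain of $N$. The pretense is false on lines perpendicular to $\xi_1$, for example, but Proposition \ref{prop} tolerates a bounded number of bad phases on each line.

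\subsection{A lemma on frequencies}\label{sub-lemma}

\begin{lemma}\label{lem}
Assume \eqref{eq-graph}. For all sufficiently large $R$ there are $N\gtrsim\log R$ points $\xi_1,\dots,\xi_N\in\Sigma$ with the following properties.
\begin{enumerate}
\item[(i)] The caps $U_j=\{\xi\in\Sigma:|\xi-\xi_j|\leq R^{-1}\}$ are disjoint, and $\sigma(U_j)\gtrsim R^{1-d}$.
\item[(ii)] For every unit vector $\nu$, condition \eqref{eq-gap} holds for some set $S=S_\nu$ with $|S|\leq\binom d2$.
\end{enumerate}
\end{lemma}

We prove this in Section \ref{sec-lemma}.

\subsection{The counterexample}\label{sub-proof}

For $R$ in a bounded range, the theorem holds with $f=1$ and $w=\phi$, because $\ext 1$ is continuous and nonzero at the origin. For large $R$, take the points given by Lemma \ref{lem} and set
\[
U=U_1\cup\dots\cup U_N,\qquad f=1_U,\qquad w(x)=\phi(x/R)P(x).
\]
Since $0\leq w\leq1_{B_R}P$, Proposition \ref{prop} and Lemma \ref{lem}(ii) give
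\begin{equation}\label{eq-upper}
\|Xw\|_\infty\lesssim R.
\end{equation}

Next, by \eqref{eq-riesz},
\[
\hat w(\zeta)=R^d\sum_\eps2^{-|\eps|}\hat\phi\bigl(R(\zeta-\omega_\eps)\bigr),
\]
and every term is nonnegative. If $\xi\in U_i$ and $\eta\in U_j$, then $\xi-\eta$ lies within $2/R$ of $\xi_i-\xi_j$, which equals $\omega_\eps$ for some $\eps$ with $|\eps|\leq2$. Keeping only that term and using \eqref{eq-phi}, we get $\hat w(\xi-\eta)\gtrsim R^d$. By Fubini's theorem,
\[
\int_{B_R}|\ext f|^2w\dd x=\int_U\int_U\hat w(\xi-\eta)\dd\sigma(\xi)\dd\sigma(\eta)\gtrsim R^d\sigma(U)^2 .
\]
Finally, $\sigma(U)=\|f\|_{L^2(\sigma)}^2$, and $\sigma(U)\gtrsim NR^{1-d}$ by Lemma \ref{lem}(i). Together with \eqref{eq-upper}, this yields
\[
\int_{B_R}|\ext f|^2w\dd x\gtrsim NR\,\|f\|_{L^2(\sigma)}^2\gtrsim\log R\;\|f\|_{L^2(\sigma)}^2\|Xw\|_\infty ,
\]
which proves Theorem \ref{thm}.\qed

\section{The proof of Lemma \ref{lem}}\label{sec-lemma}

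We place the points on a curve whose $k$th coordinate has size $t^k$. Then $\nu\cdot\omega_\eps$ is a sum of terms of size $|\nu_k|t_j^k$, and once a few indices $j$ are removed, a single term dominates all the rest.

\subsection{The choice of points}

For small $t>0$, the point
\[
\gamma(t)=\bigl(t,\ \Phi(t,t^3,\dots,t^d),\ t^3,\dots,t^d\bigr)
\]
lies on $\Sigma$. (When $d=2$, this means $(t,\Phi(t))$.) By Taylor's theorem, its second coordinate is $\frac12\partial_1^2\Phi(0)t^2+o(t^2)$. So there are $A\geq1$ and $t_0>0$ with
\begin{equation}\label{eq-curve}
A^{-1}t^k\leq|\gamma_k(t)|\leq At^k\qquad(1\leq k\leq d,\quad0<t\leq t_0).
\end{equation}
Near the origin $\Sigma$ is a Lipschitz graph. After shrinking $t_0$, the cap of radius $r$ about $\gamma(t)$ therefore has measure $\gtrsim r^{d-1}$ whenever $0<r,t\leq t_0$.

Fix $K=\max(4dA^2,t_0^{-1})$. Given $R\geq K^{3d}$, let $N$ be the largest integer with $K^{3dN}\leq R$, so that $N\geq1$ and $N\gtrsim\log R$. Define
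\[
t_j=K^{-2j},\qquad\xi_j=\gamma(t_j)\qquad(1\leq j\leq N).
\]
The first coordinates of these points differ pairwise by at least $t_N>2/R$, and $R^{-1}\leq t_0$. This proves (i).

\subsection{The dominant term}

To prove (ii), fix a unit vector $\nu$. Put $j$ in $S$ if, for some $k<l$ with $\nu_k\nu_l\neq0$,
\[
K^{-1}<\frac{|\nu_l|t_j^l}{|\nu_k|t_j^k}<K .
\]
This ratio shrinks by a factor of at least $K^2$ each time $j$ increases by $1$. So each pair $k<l$ accounts for at most one $j$, and $|S|\leq\binom d2$.

Let $\eps$ be nonzero and vanish on $S$. Let $j$ be the least index with $\eps_j\neq0$, and put $m=\max_k|\nu_k|t_j^k$. Because $j\notin S$, one of the $d$ numbers $|\nu_k|t_j^k$ equals $m$ and the others are at most $m/K$. For $i>j$, every $|\nu_k|t_i^k$ is at most $K^{-2(i-j)}m$. Hence \eqref{eq-curve} gives
\[
|\nu\cdot\xi_j|\geq\frac mA-\frac{dAm}K,\qquad\sum_{i>j}|\nu\cdot\xi_i|\leq\frac{dAm}{K^2-1}\leq\frac{dAm}K .
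\]
We now use $K\geq4dA^2$, and also $m\geq t_N^d/d$, which holds because some $|\nu_k|$ is at least $1/d$. We obtain
\[
|\nu\cdot\omega_\eps|\geq\frac mA-\frac{2dAm}K\geq\frac m{2A}\geq\frac{K^{-2dN}}{2dA}\geq K^{-2dN-1}.
\]
The right side is at least $2^N/R$, since $2^NK^{2dN+1}\leq K^{(2d+2)N}\leq K^{3dN}\leq R$. This is \eqref{eq-gap}, and the lemma is proved.\qed

\begin{thebibliography}{CGKOZZ26}

\bibitem[BKNO26]{BKNO26} J. Bennett, V. Kova\v c, S. Nakamura and I. Oliveira, \emph{Rectangles, triangles and Schr\"odinger waves}, arXiv:2606.30178, 2026.

\bibitem[BRV97]{BRV97} J. A. Barcel\'o, A. Ruiz and L. Vega, \emph{Weighted estimates for the Helmholtz equation and some applications}, J. Funct. Anal. \textbf{150} (1997), 356--382.

\bibitem[Cai25]{Cai25} H. Cairo, \emph{A counterexample to the Mizohata-Takeuchi conjecture}, arXiv:2502.06137, 2025.

\bibitem[CGKOZZ26]{CGKOZZ26} H. Cairo, I. Gottlieb Fenves, V. Kova\v c, I. Oliveira, D. Zakharov and R. Zhang, \emph{Power loss for the local Mizohata--Takeuchi estimate on smooth hypersurfaces}, arXiv:2611.22465, 2026.

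\bibitem[CHV23]{CHV23} A. Carbery, T. S. H\"anninen and S. I. Valdimarsson, \emph{Disentanglement, multilinear duality and factorisation for nonpositive operators}, Anal. PDE \textbf{16} (2023).

\bibitem[CIW24]{CIW24} A. Carbery, M. Iliopoulou and H. Wang, \emph{Some sharp inequalities of Mizohata--Takeuchi-type}, Rev. Mat. Iberoam. \textbf{40} (2024), 1387--1418.

\bibitem[CZ25]{CZ25} H. Cairo and R. Zhang, \emph{Power loss for the Mizohata-Takeuchi conjecture on $C^k$ convex hypersurfaces}, arXiv:2512.08064, 2025.

\bibitem[GF26]{GF26} I. Gottlieb Fenves, \emph{Cusp excursions, lattice points on manifolds, and the Mizohata-Takeuchi conjecture}, arXiv:2606.27020, 2026.

\bibitem[Guo17]{Guo17} S. Guo, \emph{A remark on oscillatory integrals associated with fewnomials}, arXiv:1708.08047, 2017.

\bibitem[LX16]{LX16} X. Li and L. Xiao, \emph{Uniform estimates for bilinear Hilbert transforms and bilinear maximal functions associated to polynomials}, Amer. J. Math. \textbf{138} (2016), 907--962.

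\bibitem[Miz85]{Miz85} S. Mizohata, \emph{On the Cauchy problem}, Academic Press, 1985.

\bibitem[Rie18]{Rie18} F. Riesz, \emph{\"Uber die Fourierkoeffizienten einer stetigen Funktion von beschr\"ankter Schwankung}, Math. Z. \textbf{2} (1918), 312--315.

\bibitem[Ste79]{Ste79} E. M. Stein, \emph{Some problems in harmonic analysis}, Proc. Sympos. Pure Math. \textbf{35}, Part 1, Amer. Math. Soc., 1979, 3--20.

\bibitem[Tak80]{Tak80} J. Takeuchi, \emph{On the Cauchy problem for some non-Kowalewskian equations with distinct characteristic roots}, J. Math. Kyoto Univ. \textbf{20} (1980), 105--124.

\end{thebibliography}

\end{document}
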